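\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CCR}{\mathsf{CC}_{\mathbb{R}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Discontinuous homomorphisms, fixed points and selectors
\footnote{AMS subject classification 03E25; 12D99, 54H11. Keywords: Axiom of Choice, discontinuous homomorphisms, Vitali sets, hat puzzles.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Larson and Zapletal proved in $\ZF$ that if some homomorphism between separable Banach spaces is discontinuous, then the Vitali equivalence relation has a selector. We give a simpler proof of this theorem and of its versions for suitable groups. From the homomorphism we write down a map on $\cP(\omega)$, and one estimate shows that its fixed points form a selector for equality modulo finite sets.
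\end{abstract}

Vitali sets and discontinuous additive functions on $\bbR$ are two of the oldest products of the Axiom of Choice. Larson and Zapletal showed that a function of the second kind, or indeed any discontinuous homomorphism between separable Banach spaces, yields a set of the first kind. Their argument in \cite{LZpams} assumes $\CCR$, the axiom of choice for countable families of sets of reals, and the revised version \cite{LZzf} works in Zermelo-Fraenkel set theory ($\ZF$) alone. This note gives a short, self-contained proof of the $\ZF$ theorem.

By a \emph{selector} for an equivalence relation we mean a set consisting of exactly one member of each class. The Vitali relation $\bbR/\bbQ$ has the cosets of $\bbQ$ as its classes. For $A, B \subseteq \omega$ we write $A \mathrel{E_0} B$ when $A \mathbin{\triangle} B$ is finite. As in \cite{LZzf}, we construct a selector for $E_0$ first. The passage to $\bbR/\bbQ$ is made there by quoting the theory of hyperfinite equivalence relations \cite{DJK}; we make it by hand in Corollary \ref{banach}.

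The proof in \cite{LZzf} begins with a rapidly convergent series $\sum y_n$ whose terms have rapidly growing images under the homomorphism $h$, and we take this idea from it. That proof goes on to arrange that distinct subseries have distinct sums, and carries $E_0$ and the lexicographic order over to the set of sums. It then shows that the $h$-preimage of a ball has finite intersection with every class, finds for each class the first ball for which this intersection is nonempty, and breaks ties with the order. The one other route known to us is through a theorem of Rosendal on Polish groups (\cite{Rosendal}; see also \cite{RS}), which gives an $E_0$-selector whenever the group $\bigcap_V \overline{h[V]}$, with $V$ ranging over the identity neighborhoods, is noncompact. That theorem is proved in $\ZF + \DC$, and the Banach space case follows from it by the closed graph theorem.

Our proof needs no uniqueness of sums, finiteness argument, minimization or tie-breaking. It rests on the following observation: for each $A \subseteq \omega$ and all large $n$, the size of $h(\sum_{i \in A,\, i > n} y_i)$ reveals whether $n \in A$. The selector consists of the sets $A$ for which this test is right at every $n$.

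Following \cite{LZzf}, call an abelian group \emph{suitable} if it is equipped with a complete invariant metric such that, writing $|x|$ for the distance from $x$ to the identity $\bzero$, we have $|mx| = m|x|$ for all $x$ and all $m \in \omega$. Invariance gives $|x \pm y| \leq |x| + |y|$. Banach spaces under addition are the main examples.

\begin{lemma}[$\ZF$]\label{main}
Let $h \colon G \to K$ be a homomorphism between suitable groups. If $h$ is not sequentially continuous, then $E_0$ has a selector.
\end{lemma}

\begin{proof}
Fix $\epsilon > 0$ and a sequence $x_k \to x$ with $|h(x_k - x)| \geq \epsilon$ for all $k$. By taking first $m$ and then $k$ large, we can make $y = m(x_k - x)$ as small as we like while making $h(y)$ as large as we like. Using at each step the least pair $(m,k)$ that works, we obtain $y_n \in G$ $(n \in \omega)$ such that $|y_n| \leq 2^{-n}$ and the numbers $r_n = |h(y_n)|$ satisfy $r_{n+1} \geq 4r_n > 0$. Since $G$ is complete, we may define, for $A \subseteq \omega$,
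\[
t_n(A) = h\Big(\sum_{i \in A,\; i \geq n} y_i\Big)
\qquad\text{and}\qquad
T(A) = \{ n \in \omega : |t_{n+1}(A)| > r_n/2 \}.
\]
We claim that $\{ B \subseteq \omega : T(B) = B \}$ is a selector.

Fix $A \subseteq \omega$. For all sufficiently large $n$,
\[
|t_n(A)| \;\leq\; |t_0(A)| + \sum_{i<n} r_i \;\leq\; |t_0(A)| + r_n/3 \;<\; r_n/2 .
\]
Now $t_{n+1}(A)$ is $t_n(A)$ if $n \notin A$, and is $t_n(A) - h(y_n)$ if $n \in A$. For large $n$, then, $|t_{n+1}(A)|$ is less than $r_n/2$ in the first case and greater than $r_n/2$ in the second. That is, $T(A)$ agrees with $A$ on $[N, \infty)$ for every sufficiently large $N$.

For each such $N$, exactly one fixed point $B$ of $T$ agrees with $A$ on $[N,\infty)$. Indeed, whether $n \in T(B)$ depends only on the part of $B$ strictly above $n$. So the conditions $n \in B \Leftrightarrow n \in T(B)$ hold automatically for $n \geq N$, and for $n = N-1, \ldots, 0$ in turn they define the rest of $B$. As $N$ can be arbitrarily large, the $E_0$-class of $A$ contains exactly one fixed point.
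\end{proof}

The main theorem follows from Lemma \ref{main} by a classical argument, going back to Sierpi\'nski for the real line (see \cite{Herrlich}), which we include. The case $K = G$ is Theorem 0.2 of \cite{LZzf}.

\begin{theorem}[$\ZF$]\label{dense}
Let $G$ and $K$ be suitable groups, and let $D$ be a dense subset of $G$ whose nonempty subsets admit a choice function. If some homomorphism $h \colon G \to K$ is discontinuous, then $E_0$ has a selector.
\end{theorem}

\begin{proof}
Being additive, $h$ is discontinuous at $\bzero$, so for some $\epsilon > 0$ the closure of $W = \{ x \in G : |h(x)| > \epsilon \}$ contains $\bzero$. By the choice function, any point in the closure of a subset of $D$ is the limit of a sequence from that subset. If $W \subseteq \overline{D \cap W}$, then a sequence from $D \cap W$ converges to $\bzero$. If not, then since $D$ is dense, a sequence from $D \setminus W$ converges to a point of $W$. In both cases $h$ fails to be sequentially continuous, and Lemma \ref{main} applies.
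\end{proof}

To reach the Vitali relation we use the familiar factorial expansion of a real number.

\begin{corollary}[$\ZF$]\label{banach}
If some homomorphism between separable Banach spaces is discontinuous, then both $E_0$ and $\bbR/\bbQ$ have selectors.
\end{corollary}

\begin{proof}
Theorem \ref{dense}, with $D$ countable, gives a selector for $E_0$. Identify $\omega$ with $I = \{ (n,k) : k \leq n < \omega \}$. For $A \subseteq I$, let $s(A)$ be the selected member of the class of $A$, and let $v(A)$ be the convergent sum $\sum_{(n,k) \in A} k/(n+1)!$. For $x \in \bbR$ put
\[
c(x) = \big\{ \big(n,\ \lfloor (n+1)!\,x \rfloor - (n+1)\lfloor n!\,x \rfloor \big) : n \in \omega \big\} \subseteq I .
\]
The sum $v(c(x))$ telescopes to $x - \lfloor x \rfloor$, so $v(s(c(x))) \in x + \bbQ$. If $x - x' \in \bbQ$, then $n!\,(x - x')$ is an integer for all large $n$, so $c(x) \mathrel{E_0} c(x')$. Hence $v \circ s \circ c$ is constant on each coset of $\bbQ$, and its range is a selector for $\bbR/\bbQ$.
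\end{proof}

The two remaining results of \cite{LZzf} are deduced as they are there. The first replaces the dense set by countable choice.

\begin{theorem}[$\ZF + \CCR$]\label{continuum}
Let $G$ and $K$ be suitable groups, with $G$ of cardinality $2^{\aleph_0}$. If some homomorphism $h \colon G \to K$ is discontinuous, then $E_0$ has a selector.
\end{theorem}

\begin{proof}
Define $W$ as in the proof of Theorem \ref{dense}. By $\CCR$ we can pick $x_k \in W$ with $|x_k| < 2^{-k}$ for each $k \in \omega$. So $h$ is not sequentially continuous, and Lemma \ref{main} applies.
\end{proof}

The second is Larson and Zapletal's confirmation of a conjecture of Thomas, and it is the only place where we rely on an outside result. Let $L(\bbR)$ be Solovay's model, obtained from the Levy collapse of a strongly inaccessible cardinal, and let $U$ be generic for $\cP(\omega)/\Fin$. Then $L(\bbR)[U]$ is a model of $\ZF + \CCR$ in which $U$ is a nonprincipal ultrafilter on $\omega$, and by a theorem of Di Prisco and Todorcevic \cite{DiPT} it contains no selector for $E_0$.

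\begin{corollary}\label{auto}
Relative to a strongly inaccessible cardinal, it is consistent with $\ZF + \CCR$ that $\omega$ carries a nonprincipal ultrafilter while the field $\bbC$ has no automorphisms other than the identity and conjugation.
\end{corollary}

\begin{proof}
By Corollary \ref{banach}, every automorphism of $\bbC$ in $L(\bbR)[U]$ is continuous. It fixes $\bbQ$ pointwise, hence also $\bbR$, and it sends $i$ to $\pm i$.
\end{proof}

For a discontinuous field automorphism $\sigma$ of $\bbC$ the selector is especially easy to describe. Fix one $z$ with $|z| \leq 1/2$ and $|\sigma(z)| \geq 4$. Then $y_n = z^n$ serves in the proof of Lemma \ref{main}, and the selector is the set of $A \subseteq \omega$ such that, for all $n$,
\[
n \in A \iff \Big|\sigma\Big(\sum_{j \geq 1,\; n + j \in A} z^j\Big)\Big| > \frac{1}{2}.
\]

The map $T$ was suggested by the infinite hat puzzle (see \cite{HT}), in the form where player $n$ must guess whether $n \in A$ after seeing only the part of $A$ above $n$. The well-known solution of Gabay and O'Connor uses an $E_0$-selector to ensure that only finitely many players are wrong. Lemma \ref{main} goes in the opposite direction. We claim no novelty for its last step, the downward recursion which turns such a strategy into a selector. What we have not seen elsewhere is that a discontinuous homomorphism supplies a strategy directly.

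Two questions close \cite{LZzf}. Larson and Shelah \cite{LS} have answered the first, by building a model of $\ZF + \DC$ in which $(\bbR,+)$ has a discontinuous endomorphism but no Hamel basis. The second asks whether such an endomorphism yields a discontinuous automorphism of the field $\bbC$, and we do not know the answer.

\begin{thebibliography}{9}

\bibitem{DiPT}
C.~A. Di Prisco and S.~Todorcevic, \emph{Souslin partitions of products of finite sets}, Adv. Math. \textbf{176} (2003), 145--173.

\bibitem{DJK}
R.~Dougherty, S.~Jackson and A.~S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem{HT}
C.~S. Hardin and A.~D. Taylor, \emph{An introduction to infinite hat problems}, Math. Intelligencer \textbf{30} (2008), no.~4, 20--25.

\bibitem{Herrlich}
H.~Herrlich, \emph{Axiom of Choice}, Lecture Notes in Mathematics 1876, Springer, 2006.

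\bibitem{LS}
P.~Larson and S.~Shelah, \emph{Discontinuous homomorphisms without Hamel bases}, arXiv:2606.08384 (2026).

\bibitem{LZpams}
P.~Larson and J.~Zapletal, \emph{Discontinuous homomorphisms, selectors, and automorphisms of the complex field}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1733--1737.

\bibitem{LZzf}
P.~Larson and J.~Zapletal, \emph{Discontinuous homomorphisms, selectors and automorphisms of the complex field (in $\ZF$)}, arXiv:1803.02740.

\bibitem{Rosendal}
C.~Rosendal, \emph{Continuity of universally measurable homomorphisms}, Forum Math. Pi \textbf{7} (2019), e5.

\bibitem{RS}
C.~Rosendal and L.~C. Suarez, \emph{Aspects of automatic continuity}, arXiv:2406.12143 (2024).

\end{thebibliography}

\end{document}
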